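\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\d{{\rm d}}
\def\E{{\mathsf E}}
\def\P{{\mathsf P}}
\def\G{{\mathcal G}}
\def\F{{\mathcal F}}
\def\J{{\mathcal J}}
\def\U{{\mathcal U}}
\def\cE{{\mathcal E}}
\def\cC{{\mathcal C}}
\def\N{{\mathbb N}}
\def\ind{{\bf 1}}
\def\dem{{\rm dem}}
\def\eps{\epsilon}

\title{Birth-Death-Swap populations in random environment: aggregation without ergodicity of the swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study birth-death-swap populations in a random environment, when moves between subgroups (swaps) are much faster than births and deaths. Kaakai and El Karoui proved an averaging theorem for this model, assuming dominated birth intensities and a unique equilibrium of the swaps for each population size. We examine how far these assumptions can be removed.

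The first part concerns accelerated finite Markov chains whose recurrent classes vary in time. Their transition matrices converge when the ergodic projector has finite variation, hence for all piecewise analytic rates. They also converge for arbitrary integrable rates having an invariant law bounded below and with left limits. Both regularity conditions are sharp.

In the second part, we show that the demographic process converges stably and in total variation, up to explosion, with no growth condition. If the swap noise is independent of the environment, the conditions of the first part replace uniqueness of the equilibrium. If the equilibrium is unique, no independence is needed, and we correct the earlier description of the limit. Without any assumption on swaps, convergence can fail even for deterministic $C^\infty$ rates.
\end{abstract}

{\it MSC key-words: 60G55, 60J27, 60F17, 60K37, 92D25.}

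\section{Introduction}

Many populations are divided into subgroups, such as patches of habitat or social categories, between which individuals move far more often than they are born or die. One then hopes to replace the composition of the population by an equilibrium of these moves. This becomes delicate when the environment decides which moves are possible, for instance by closing a corridor between two patches. The equilibrium is then not unique, and the population remembers its past composition. Our goal is an aggregation theorem covering such situations.

We work with the birth-death-swap (BDS) model of \cite{KE}, where intensities are predictable random functionals of the population and swap intensities are multiplied by $1/\eps$. Their main result (Theorem 5.1) is the convergence in distribution of the process counting births and deaths. It assumes that birth intensities are dominated by those of a non-explosive process, and that the swap generator frozen at time $t$ has a unique invariant law for each population size.

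Uniqueness is also the usual way to identify the limit in the martingale approach of \cite{Kurtz}. Several recurrent classes and transient states are allowed in \cite{YZB} and \cite{YZ}, provided that this decomposition is fixed in time. For homogeneous chains, \cite{Jia} obtains convergence in total variation. More recently, \cite{KSV} treated general state spaces and avoided growth conditions by working jump by jump up to explosion, as we do. Their fast dynamics is ergodic on each block of a fixed partition, and there is no varying environment. The closest result with changing classes is that of \cite{FK}, who study a fully coupled system in which one class splits into two at a threshold, all vanishing rates being of the same order.

Our first step is a result on finite Markov chains with generator $L_t/\eps$, in which classes may merge, split or become transient, and rates may vanish at different orders. Theorem \ref{ThAdiabatic} shows that the transition matrices converge if the ergodic projector of $L_t$ has finite variation. This holds for every piecewise analytic generator. For finite chains, it extends the gapless adiabatic theorem of \cite{AFGG}, where the generator and the projector are $C^1$, so that the number of recurrent classes is constant. Convergence also holds if $L_t$ has an invariant law bounded below and with left limits. The rates may then be switched on and off in any measurable way, and the existence of left limits is exactly the right condition (Proposition \ref{PropConverse}).

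We then return to BDS systems. Our main result, Theorem \ref{ThMain}, gives stable convergence and convergence in total variation of the demographic process towards an explicit limit. The domination assumption disappears: the only requirement for convergence on all bounded intervals is that the limit does not explode, and this is necessary. The theorem applies under the conditions above when the swap noise is independent of the environment. It also applies, with no independence or regularity, under the uniqueness assumption of \cite{KE}. In that case it corrects their formula for the limit, which can fail when the environment depends on the demographic noise.

The strongest statement one could hope for is averaging with no assumption on swaps. Proposition \ref{PropCounter} disproves it, with deterministic $C^\infty$ rates and a projector of finite $q$-variation for all $q>1$. Thus analyticity cannot be weakened to smoothness, nor finite variation to finite $q$-variation. The independence assumption cannot be dropped either.

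Section \ref{SecPrelim} contains the results on finite chains, and Section \ref{SecBDS} constructs the BDS system up to explosion. Section \ref{SecAveraging} identifies the composition of the population at demographic times. The main theorem is proved in Section \ref{SecMain}, which ends with a toy model. The counterexamples are built in the Appendix.

\section{Preliminary results on accelerated Markov chains}\label{SecPrelim}

This section is deterministic. It will be applied to each realization of the environment and each population size.

\subsection{Ergodic projectors and propagators}

Let $S$ be a finite set. We use the supremum norm on functions and the associated norm $\|M\|=\max_x\sum_y|M(x,y)|$ on matrices, so that stochastic matrices have norm $1$. The \emph{ergodic projector} of a Markov generator $A$ on $S$ is
\[
\Pi(A)=\lim_{c\to\infty}e^{cA}=\lim_{r\downarrow0}r(rI-A)^{-1}.
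\]
It is a stochastic idempotent matrix with $A\Pi(A)=\Pi(A)A=0$. Its rows are invariant laws, carried by the recurrent classes. Rows indexed by the same recurrent class are equal, and all rows are equal if the invariant law is unique.

Let $(L_t)_{t\in[a,b]}$ be an integrable path of generators. The transition matrices $P^\eps_{s,t}$ of the chain with generator $L_t/\eps$ satisfy $P^\eps_{s,s}=I$ and, almost everywhere,
\[
\eps\,\partial_tP^\eps_{s,t}=P^\eps_{s,t}L_t,\qquad \eps\,\partial_sP^\eps_{s,t}=-L_sP^\eps_{s,t}.
\]
We say that $L$ has an \emph{adiabatic limit} on $[a,b]$ if
\[
K_{s,t}=\lim_{\eps\to0}P^\eps_{s,t}\quad\text{exists for all }a\le s<t\le b.
\]
Since $P^\eps_{s,t}=P^\eps_{s,u}P^\eps_{u,t}$, this property passes from two adjacent intervals to their union.

\begin{lemma}\label{LemLocal}
Let $s<t$ and let $A$ be a generator.\\
{\rm(i)} If $h^{-1}\int_{t-h}^t\|L_u-A\|\d u\to0$ as $h\downarrow0$, then $P^\eps_{s,t}-P^\eps_{s,t}\Pi(A)\to0$.\\
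{\rm(ii)} If $h^{-1}\int_s^{s+h}\|L_u-A\|\d u\to0$ as $h\downarrow0$, then $P^\eps_{s,t}-\Pi(A)P^\eps_{s,t}\to0$.
\end{lemma}
\begin{proof}
For $c>0$, Duhamel's formula gives $\|P^\eps_{t-c\eps,t}-e^{cA}\|\le\eps^{-1}\int_{t-c\eps}^t\|L_u-A\|\d u\to0$. Hence $\limsup_\eps\|P^\eps_{s,t}(I-\Pi(A))\|\le\|e^{cA}-\Pi(A)\|$, and (i) follows as $c\to\infty$. The proof of (ii) is symmetric.
\end{proof}

\subsection{Existence of the adiabatic limit}

We consider three conditions on $[a,b]$.
\begin{itemize}
\item[(V)] $\Pi(L_t)$ coincides a.e.\ with a function of finite variation.
\item[(P)] There are a constant $\underline\pi>0$ and a measurable path of probability vectors $\pi_t$ such that $\pi_tL_t=0$ and $\min_x\pi_t(x)\ge\underline\pi$ a.e., and $\pi$ has an essential left limit $\pi_{r-}$ at every $r\in\,]a,b]$.
\item[(C)] $L$ coincides a.e.\ with a continuous path on $[a,b]$ whose recurrent classes do not depend on $t$.
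\end{itemize}
The last one is essentially classical, and is included because it covers diffusive rates with transient states. Condition (P) does not ask that $\pi_t$ be the only invariant law.

For $r\in\,]a,b]$, link $x\ne y$ if $L_u(x,y)+L_u(y,x)>0$ on a set of positive measure in every left neighbourhood of $r$. Let $\cC_r$ be the partition of $S$ into the resulting connected components.

\begin{theorem}\label{ThAdiabatic}
Under any of {\rm(V), (P), (C)}, $L$ has an adiabatic limit on $[a,b]$.\\
{\rm(i)} Under {\rm(V)}, let $\Pi_t$ be the right-continuous version of $\Pi(L_t)$. Then
\[
K_{s,t}=\lim\ \Pi_s\Pi_{u_0}\cdots\Pi_{u_k}\Pi_{t-}
\]
as the mesh of $s<u_0<\dots<u_k<t$ tends to $0$, the $u_i$ avoiding a fixed null set.\\
{\rm(ii)} Under {\rm(P)}, $g_u=K_{u,t}f$ is the only right-continuous path on $[a,t]$ with terminal value $g_t=f$ such that, for every $r\in\,]a,t]$,
\begin{equation}\label{EqRule}
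g_u=\pi_{r-}[\,g_r\mid\cC_r\,]\quad\text{for all $u<r$ close enough to $r$.}
\end{equation}
The right-hand side denotes conditional expectation under $\pi_{r-}$.\\
{\rm(iii)} Under {\rm(C)}, $K_{s,t}=\Pi(L_s)\Pi(L_t)$, where $L$ is the continuous version.
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
Let $V$ be the variation measure of $\Pi$ on $]a,b[$. Since $L_u\Pi_u=\Pi_uL_u=0$ a.e., integration by parts gives two identities with no factor $1/\eps$:
\begin{equation}\label{EqIPP}
P^\eps_{s,t}\Pi_{t-}-\Pi_s=\int_{]s,t[}P^\eps_{s,u}\,\d\Pi_u,\qquad
\Pi_{t-}-\Pi_sP^\eps_{s,t}=\int_{]s,t[}\d\Pi_u\,P^\eps_{u,t}.
\end{equation}
Both matrices have norm at most $V(]s,t[)$. In particular $\|\Pi_sP^\eps_{s,u}-\Pi_s\|\le2V(]s,u[)$. Multiply the first identity on the left by $\Pi_s$, and subtract $\Pi_s(\Pi_{t-}-\Pi_s)=\int_{]s,t[}\Pi_s\,\d\Pi_u$. This yields, for every $\eps$,
\begin{equation}\label{EqSecond}
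\|\Pi_sP^\eps_{s,t}\Pi_{t-}-\Pi_s\Pi_{t-}\|
=\Big\|\int_{]s,t[}(\Pi_sP^\eps_{s,u}-\Pi_s)\,\d\Pi_u\Big\|
\le2\,V^{\otimes2}\{s<v<u<t\}.
\end{equation}

Almost every $u$ is a Lebesgue point of $L$ with $\Pi_{u-}=\Pi_u=\Pi(L_u)$. Take a subdivision of $[s,t]$ of mesh less than $h$, with such points $u_0<\dots<u_k$, $k\ge1$. By Lemma \ref{LemLocal} (i) and idempotence, as $\eps\to0$,
\[
P^\eps_{s,t}=(P^\eps_{s,u_0}\Pi_{u_0})(\Pi_{u_0}P^\eps_{u_0,u_1}\Pi_{u_1})\cdots(\Pi_{u_{k-1}}P^\eps_{u_{k-1},u_k}\Pi_{u_k})(\Pi_{u_k}P^\eps_{u_k,t})+o(1).
\]
Apply \eqref{EqIPP} to the two extreme factors and \eqref{EqSecond} to the others. All matrices involved are stochastic, so the errors add up:
\begin{multline*}
\limsup_{\eps\to0}\|P^\eps_{s,t}-\Pi_s\Pi_{u_0}\cdots\Pi_{u_k}\Pi_{t-}\|\\
\le V(]s,s+h[)+V(]t-h,t[)+2\,V^{\otimes2}\{0<u-v<h\}.
\end{multline*}
The three sets decrease to the empty set as $h\downarrow0$, so the bound tends to $0$. Hence $P^\eps_{s,t}$ is Cauchy, and the products converge to its limit.
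\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Fix $t$ and $f:S\to[0,1]$, and let $f^\eps_u=P^\eps_{u,t}f$.

\textbf{Step 1.} We show that, for a constant $C$ independent of $\eps$,
\begin{equation}\label{EqBV}
\frac1\eps\int_a^tD^\eps_u\,\d u\le C,\qquad D^\eps_u=\sum_{x\ne y}L_u(x,y)\,|f^\eps_u(x)-f^\eps_u(y)|.
\end{equation}
The argument uses the weighted sums of sorted values that \cite{HT} introduced for consensus dynamics. Let $w_i=(\underline\pi/2)^i$, and let $\Phi(u)$ be the maximum of $\sum_iw_if^\eps_u(x_i)$ over all enumerations $(x_i)$ of $S$. Then $\Phi$ is absolutely continuous with values in $[0,1]$. The maximum is attained when $f^\eps_u(x_i)$ is non-increasing in $i$. For a.e.\ $u$ and such an enumeration,
\[
\eps\,\Phi'(u)=\eps\sum_iw_i\,\partial_uf^\eps_u(x_i)=\sum_{i\ne j}w_iL_u(x_i,x_j)\big(f^\eps_u(x_i)-f^\eps_u(x_j)\big).
\]
Put $\delta_k=f^\eps_u(x_k)-f^\eps_u(x_{k+1})\ge0$, and
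\[
O_k=\sum_{i\le k<j}L_u(x_i,x_j),\qquad I_k=\sum_{j\le k<i}L_u(x_i,x_j).
\]
Under $\pi_u$, the flows into and out of $\{x_1,\dots,x_k\}$ are equal, so $\underline\pi I_k\le O_k$. Writing each difference as a sum of $\delta_k$'s, we get
\[
\eps\,\Phi'(u)\ge\sum_k\delta_k(w_kO_k-w_{k+1}I_k)\ge\frac{w_{|S|}}2\sum_k\delta_kO_k
\ge\frac{\underline\pi\,w_{|S|}}4\sum_k\delta_k(O_k+I_k).
\]
The last sum is $D^\eps_u$, and \eqref{EqBV} follows by integration.

\textbf{Step 2.} By \eqref{EqBV}, the paths $f^\eps$ have uniformly bounded variation. By Helly's theorem, every sequence $\eps\to0$ has a subsequence along which they converge pointwise to a path $g$ of finite variation, with $g_t=f$. Fatou's lemma in \eqref{EqBV} gives $L_u(x,y)(g_u(x)-g_u(y))=0$ a.e. Thus, for $r\in\,]a,t]$, the left limit $g_{r-}$ is constant on each component of $\cC_r$.

Choose $r'<r$ such that $L_u$ has no transition between these components for a.e.\ $u\in\,]r',r[$. For $r'<u<v<r$, the matrix $P^\eps_{u,v}$ fixes $g_{r-}$, so that
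\[
\|f^\eps_u-g_{r-}\|\le\|f^\eps_v-g_{r-}\|.
\]
Letting $\eps\to0$ and then $v\uparrow r$, we obtain $g_u=g_{r-}$ on $]r',r[$. The same argument with right neighbourhoods of $r\in[a,t[$ gives $\|g_r-g_{r+}\|\le\|g_v-g_{r+}\|$ for $v>r$ close to $r$. Hence $g$ is right-continuous.

For $B\in\cC_r$ and a.e.\ $v\in\,]r',r[$, the restriction of $\pi_v$ to $B$ is invariant for $L_v$. Therefore
\[
\partial_v\sum_{x\in B}\pi_{r-}(x)f^\eps_v(x)=-\frac1\eps\sum_{x\in B}\big(\pi_{r-}(x)-\pi_v(x)\big)L_vf^\eps_v(x).
\]
By \eqref{EqBV}, the integral of this quantity over $]u,r[$ is at most $C\operatorname{ess\,sup}_{v\in]u,r[}\max_x|\pi_{r-}(x)-\pi_v(x)|$ in absolute value. Let $\eps\to0$ and then $u\uparrow r$. We find that $g_{r-}$ and $g_r$ have the same $\pi_{r-}$-average on $B$, which proves \eqref{EqRule}.

\textbf{Step 3.} Let $g,g'$ be right-continuous solutions of \eqref{EqRule} with $g_t=g'_t$, and let $r=\inf\{u:g=g'\text{ on }[u,t]\}$. By right-continuity $g_r=g'_r$. If $r>a$, then \eqref{EqRule} gives $g=g'$ on a left neighbourhood of $r$, a contradiction. So $g=g'$, and the whole family $f^\eps$ converges.
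\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
By Lemma \ref{LemLocal}, $P^\eps_{s,t}=\Pi(L_s)P^\eps_{s,t}\Pi(L_t)+o(1)$. The rows of $\Pi(L_s)$ are carried by the recurrent classes. The chain never leaves such a class, and the rows of $\Pi(L_t)$ are equal on it. Hence $\Pi(L_s)P^\eps_{s,t}\Pi(L_t)=\Pi(L_s)\Pi(L_t)$.
\end{proof}

\begin{corollary}\label{CorAnalytic}
If the entries of $L$ are real analytic on a neighbourhood of $[a,b]$, then {\rm(V)} holds. Hence every piecewise analytic path of generators has an adiabatic limit.
\end{corollary}
\begin{proof}
Write $\det(rI-L_t)=\sum_jc_j(t)r^j$ and $\operatorname{adj}(rI-L_t)=\sum_jB_j(t)r^j$. Let $k\ge1$ be the first index with $c_k\not\equiv0$. Since $r(rI-L_t)^{-1}$ has a finite limit as $r\downarrow0$, we have $\Pi(L_t)=B_{k-1}(t)/c_k(t)$ outside the finitely many zeros of $c_k$. This quotient of analytic functions is bounded, so it extends analytically to $[a,b]$ and has finite variation.
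\end{proof}

\subsection{Converse problem}

The regularity required of $\pi$ in (P) cannot be weakened at all. The ``if'' part below is Theorem \ref{ThAdiabatic} (ii), and the ``only if'' part is proved in Appendix \ref{AppProofs}.

\begin{proposition}\label{PropConverse}
Let $(\pi_t)$ be a measurable path of probability vectors, bounded below by a positive constant. Every integrable path of generators with $\pi_tL_t=0$ a.e.\ has an adiabatic limit on $[a,b]$ if and only if $\pi$ has an essential left limit at every point of $]a,b]$.
\end{proposition}

\section{Birth-Death-Swap systems}\label{SecBDS}

We recall the model of \cite{KE}, with their notation, and construct it without a dominating process.

\subsection{General setup}

The filtered space $(\Omega,\G,(\G_t),\P)$ satisfies the usual conditions. A population with $p$ subgroups is a vector $z\in\N^p$ of size $z^\natural=\sum_iz^i$, and $\U_n=\{z:z^\natural=n\}$. The set $\J^s$ of swap types consists of the pairs $(i,j)$, $i\ne j$. The set $\J^\dem$ of demographic types consists of the births $(b,j)$ and the deaths $(i,d)$. An event of type $\gamma\in\J=\J^s\cup\J^\dem$ adds $\phi(\gamma)$ to the population, where
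\[
\phi(i,j)=e_j-e_i,\qquad\phi(b,j)=e_j,\qquad\phi(i,d)=-e_i.
\]

The noise $Q=(Q^s,Q^\dem)=(Q^\gamma)_{\gamma\in\J}$ is a $(\G_t)$-Poisson measure. This means that the $Q^\gamma(\d t,\d\theta)$ are independent Poisson measures on $\mathbb R_+^2$ with Lebesgue intensity, adapted to $(\G_t)$, and that the restriction of $Q$ to times after $t$ is independent of $\G_t$.

The intensities $\mu^\gamma(t,z)\ge0$ are predictable, and vanish when $z+\phi(\gamma)\notin\N^p$. For each fixed $z$, they are a.s.\ locally integrable in $t$. Nothing is assumed about their growth in $z$, and they may depend on $Q$. Given a $\G_0$-measurable $Z_0$, the two timescale system is
\begin{equation}\label{EqBDS}
\begin{gathered}
Z^\eps_t=Z_0+\sum_{\gamma\in\J}\phi(\gamma)N^{\gamma,\eps}_t,\\
\d N^{s,\eps}_t=Q^s\big(\d t,\,]0,\eps^{-1}\mu^s(t,Z^\eps_{t-})]\big),\qquad
\d N^{\dem,\eps}_t=Q^\dem\big(\d t,\,]0,\mu^\dem(t,Z^\eps_{t-})]\big).
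\end{gathered}
\end{equation}
The swap generator is given by $L_t(z,z+\phi(\kappa))=\mu^\kappa(t,z)$ for $\kappa\in\J^s$. It preserves each finite set $\U_n$, so $P^\eps_{s,t}$ and $\Pi(L_t)$ are defined for each $\omega$, one size at a time.

\subsection{Solution up to explosion}\label{SecRecursion}

Enumerate the atoms of $Q^\dem$ as $(\tau_j,\theta_j,\gamma_j)_{j\ge1}$ (time, mark, type), measurably with respect to $\sigma(Q^\dem)$, and put $\tau_0=0$. The $\tau_j$ are not ordered. Almost surely they are distinct, and $Q^s$ has no atom at any of them.

Atom $j$ is \emph{active at size $n$} if $\theta_j\le\max_{z\in\U_n}\mu^{\gamma_j}(\tau_j,z)$. By local integrability, for each $n$, a.s.\ only finitely many atoms in a bounded time interval are active at size $n$. For the same reason, the equation with swaps only, started from $x$ at time $\tau_i$, has a unique solution, denoted by $Y^{\eps,i,x}$.

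Equation \eqref{EqBDS} is solved by the following recursion, started from $j_0=0$ and $x_0=Z_0$.
\begin{itemize}
\item[a)] Let $j_k$ be the first atom after $\tau_{j_{k-1}}$ which is active at size $x_{k-1}^\natural$. Stop if there is none.
\item[b)] Let $y_k=Y^{\eps,j_{k-1},x_{k-1}}_{\tau_{j_k}}$.
\item[c)] If $\theta_{j_k}\le\mu^{\gamma_{j_k}}(\tau_{j_k},y_k)$, accept the atom and put $x_k=y_k+\phi(\gamma_{j_k})$. Otherwise put $x_k=y_k$.
\end{itemize}
The process $N^{\dem,\eps}$ counts the accepted atoms of each type. Let $\zeta^\eps_m$ be the time of the $m$-th acceptance (infinite if there is none), and $\zeta^\eps=\lim_m\zeta^\eps_m$. Before $T\wedge\zeta^\eps_m$ the size is at most $Z_0^\natural+m$, so the recursion makes finitely many steps. It thus gives the unique solution of \eqref{EqBDS} on $[0,\zeta^\eps[$. From time $\zeta^\eps$ on, the process is sent to a cemetery point.

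\section{Averaging result at demographic times}\label{SecAveraging}

The parameter $\eps$ enters the recursion only through b). We therefore study the pure swap process between two atoms of $Q^\dem$.

\subsection{Assumptions on swap events}

We work under either of the next two assumptions. Each one specifies a kernel $K$ and a $\sigma$-field $\cE$.

\begin{hyp}[Fixed blocks]\label{HypBlocks}
Each $\U_n$ has a deterministic partition into blocks such that, $\P\otimes\d t$-a.e., $L_t$ has no transition between blocks and has a unique invariant law on each block. We put $K_{s,t}=\Pi(L_t)$ and $\cE=\G_0\vee\sigma(Q^\dem)$.
\end{hyp}

The uniqueness assumption of \cite{KE} is the case where each $\U_n$ is a single block.

\begin{hyp}[Changing classes]\label{HypChanging}
(i) There is a $\sigma$-field $\cE\subset\G$, independent of $Q^s$, such that $Z_0$ and $Q^\dem$ are $\cE$-measurable and $\mu$ is $\cE\otimes\mathcal B(\mathbb R_+)$-measurable.\\
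(ii) Almost surely, for all $n$ and $T$, the interval $[0,T]$ is a finite union of intervals on each of which the restriction of $L$ to $\U_n$ satisfies (V), (P) or (C).\\
We let $K$ be the adiabatic limit given by Theorem \ref{ThAdiabatic}.
\end{hyp}

The intervals may depend on $\omega$ and $n$, and the environment may depend on $Q^\dem$. By Corollary \ref{CorAnalytic}, (ii) holds for all swap rates with piecewise analytic paths.

\subsection{Averaging result}

The idea is to reveal all of $Q^\dem$ at time $0$. Let $(\F_t)$ be the usual augmentation of $\G_t\vee\sigma(Q^\dem)$ under Assumption \ref{HypBlocks}, and of $\cE\vee\sigma(Q^s|_{[0,t]})$ under Assumption \ref{HypChanging}. In both cases $\cE\subset\F_0$, the intensities are $(\F_t)$-predictable, and $Q^s$ is an $(\F_t)$-Poisson measure. In the first case, the last point holds because $\G_t$, the future of $Q^\dem$ and the future of $Q^s$ are mutually independent.

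\begin{proposition}\label{PropKey}
Suppose that Assumption \ref{HypBlocks} or \ref{HypChanging} holds. Let $i\ge0$, $j\ge1$, $x,y\in\U_n$, and let $H$ be a bounded random variable. Let $\xi^\eps$ be $\F_{\tau_i}$-measurable variables, bounded by $1$ and vanishing outside $\{\tau_i<\tau_j\}$. Then
\begin{equation}\label{EqKey}
\E\Big[\xi^\eps H\big(\ind_{\{Y^{\eps,i,x}_{\tau_j}=y\}}-K_{\tau_i,\tau_j}(x,y)\big)\Big]\xrightarrow[\eps\to0]{}0.
\end{equation}
\end{proposition}

In both proofs we write $\sigma=\tau_i$, $\tau=\tau_j$, $Y=Y^{\eps,i,x}$, and restrict $L$ to $\U_n$.

\begin{proof}[Proof under Assumption \ref{HypBlocks}]
\textbf{Step 1.} Call $t>0$ good if $h^{-1}\int_{t-h}^t\|L_u-L_t\|\d u\to0$ as $h\downarrow0$, and $L_t$ has the property stated in Assumption \ref{HypBlocks}. The set of $(\omega,t)$ which are not good is $(\G_t)$-predictable, and is null by Lebesgue's differentiation theorem. By the compensation formula, $Q$ has a.s.\ no atom at such a time. Hence $\tau$ is a.s.\ good, and $Y$ stays in the block of $x$.

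On $\{\sigma<\tau\}$, the variables $\xi^\eps$, $Y_\tau=Y_{\tau-}$ and $L_\tau$ are $\F_{\tau-}$-measurable. So we may replace $H$ by $\E[H\mid\F_{\tau-}]$. Since $\tau$ is $\F_0$-measurable, it is announced by the stopping times $(\tau-\delta)^+$, and $\E[H\mid\F_{(\tau-\delta)^+}]\to\E[H\mid\F_{\tau-}]$ in $L^1$ as $\delta\downarrow0$. We may therefore assume that $H$ is $\F_{(\tau-\delta)^+}$-measurable for some $\delta>0$.

\textbf{Step 2.} Fix $c>0$ and take $\eps<\delta/c$. We work on the $\F_0$-measurable event $\{\tau-2c\eps>\sigma\}$, which increases to $\{\sigma<\tau\}$ as $\eps\downarrow0$. Put
\[
\rho=\tau-c\eps,\qquad A^\eps=\frac1{c\eps}\int_{\rho-c\eps}^\rho L_u\,\d u.
\]
The generator $A^\eps$ is $\F_\rho$-measurable. Since $\tau$ is good, almost surely
\[
A^\eps\to L_\tau\qquad\text{and}\qquad\Lambda^\eps:=\frac1\eps\int_\rho^\tau\|L_u-A^\eps\|\d u\to0.
\]

Let $Y'$ start from $Y_\rho$ at time $\rho$ and be driven by $Q^s$, with the constant rates $A^\eps/\eps$. Then $Y'_\tau=Y_\tau$ unless some $Q^\kappa$ has an atom $(u,\theta)$ with $u\in\,]\rho,\tau]$ and $\eps\theta$ between $L_u(z,z+\phi(\kappa))$ and $A^\eps(z,z+\phi(\kappa))$ for some $z\in\U_n$. The number of these atoms has a compensator at most $|\U_n|\Lambda^\eps$. Lenglart's inequality \citep[I.3.30]{JS} gives, for every $\eta>0$,
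\[
\P(Y'_\tau\ne Y_\tau)\le\eta+\P(|\U_n|\Lambda^\eps\ge\eta).
\]
Thus $\P(Y'_\tau\ne Y_\tau)\to0$.

\textbf{Step 3.} Given $\F_\rho$, the process $Y'$ is a homogeneous Markov chain, and $\P(Y'_\tau=y\mid\F_\rho)=e^{cA^\eps}(Y_\rho,y)$. Since $\xi^\eps H$ is $\F_\rho$-measurable,
\[
\E\big[\xi^\eps H\ind_{\{Y_\tau=y\}}\big]=\E\big[\xi^\eps H\,e^{cL_\tau}(Y_\rho,y)\big]+o(1).
\]
The rows of $\Pi(L_\tau)$ indexed by $Y_\rho$ and $x$ are equal, because these states lie in the same block. The upper limit of the absolute value in \eqref{EqKey} is therefore at most $\|H\|_\infty\E\|e^{cL_\tau}-\Pi(L_\tau)\|$. This tends to $0$ as $c\to\infty$.
\end{proof}

\begin{proof}[Proof under Assumption \ref{HypChanging}]
Since $P^\eps_{\sigma,\tau}\to K_{\sigma,\tau}$ a.s.\ on $\{\sigma<\tau\}$, it suffices to prove \eqref{EqKey} with $P^\eps$ in place of $K$. We may assume that $H$ is $\F_\infty$-measurable. Let $\tilde Q^\kappa$ be the compensated measures, and let $\|\cdot\|_2$ be the $L^2$ norm for $\P\otimes\d u\otimes\d\theta$ and the counting measure on $\J^s$.

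The filtration $(\F_t)$ is generated by an initial $\sigma$-field and an independent Poisson measure. By the martingale representation theorem \citep[Chapter III, \S4]{JS}, there is a predictable $\psi$ with $\|\psi\|_2<\infty$ and
\[
H=\E[H\mid\F_0]+\sum_\kappa\int\psi^\kappa\,\d\tilde Q^\kappa.
\]
Let $f_u=P^\eps_{u,\tau}\ind_{\{y\}}$, which is $\F_0$-measurable, and $\Delta^\kappa_u=f_u(Y_{u-}+\phi(\kappa))-f_u(Y_{u-})$. By the backward equation, $f_u(Y_u)$ is a bounded martingale on $[\sigma,\tau]$, and on $\{\sigma<\tau\}$,
\[
\ind_{\{Y_\tau=y\}}-P^\eps_{\sigma,\tau}(x,y)=\sum_\kappa\int\chi^\kappa\,\d\tilde Q^\kappa,\qquad
\chi^\kappa(u,\theta)=\ind_{]\sigma,\tau]}(u)\,\ind_{\{\eps\theta\le\mu^\kappa(u,Y_{u-})\}}\,\Delta^\kappa_u.
\]
The isometry formula gives $\|\chi\|_2\le1$, that is
\[
\E\sum_\kappa\int_{]\sigma,\tau]}\mu^\kappa(u,Y_{u-})(\Delta^\kappa_u)^2\,\d u\le\eps.
\]
It also bounds the expectation under study by the $L^1$ norm $\|\psi\chi\|_1$.

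For $R>0$, let $B_R$ be the set of $(\omega,u,\theta)$ such that $\theta\le R$ and every nonzero swap rate on $\U_n$ at time $u$ is at least $1/R$. The last display gives $\|\chi\ind_{B_R}\|_2^2\le R^2\eps$. By the Cauchy--Schwarz inequality,
\[
\|\psi\chi\|_1\le R\sqrt\eps\,\|\psi\|_2+\|\psi\ind_{B_R^c}\|_2.
\]
Since $\U_n$ is finite, $B_R$ increases to the whole space. We conclude by letting $\eps\to0$ and then $R\to\infty$.
\end{proof}

\section{Convergence in total variation of the demographic processes}\label{SecMain}

We now combine Proposition \ref{PropKey} with the recursion of Section \ref{SecRecursion}, and then discuss the limits of the result.

\subsection{Main result}

Extend the probability space by a sequence of independent uniform variables, and denote by $\bar\P$ the product measure. Use these variables to run the recursion of Section \ref{SecRecursion}, with b) replaced by
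\begin{itemize}
\item[b')] Draw $y_k$ with law $K_{\tau_{j_{k-1}},\tau_{j_k}}(x_{k-1},\cdot)$.
\end{itemize}
Let $\bar N^\dem$ count the accepted atoms. Let $\zeta_m$ be its $m$-th jump time, $\zeta=\lim_m\zeta_m$, and $\bar X=Z_0^\natural+\bar N^{b,\natural}-\bar N^{d,\natural}$ the corresponding population size.

\begin{theorem}[Convergence of the demographic processes]\label{ThMain}
Suppose that Assumption \ref{HypBlocks} or Assumption \ref{HypChanging} holds.\\
{\rm(i)} For all $T>0$, $m\ge1$ and every bounded random variable $H$ on $\Omega$,
\begin{equation}\label{EqMain}
\sup_F\Big|\E\big[H\,F(N^{\dem,\eps}_{\cdot\wedge T\wedge\zeta^\eps_m})\big]-\bar\E\big[H\,F(\bar N^\dem_{\cdot\wedge T\wedge\zeta_m})\big]\Big|\xrightarrow[\eps\to0]{}0.
\end{equation}
The supremum is over all functionals $F(\omega,\cdot)$ bounded by $1$ and jointly measurable for $\cE$ and the Borel $\sigma$-field of the path space.\\
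{\rm(ii)} If $\zeta=\infty$ a.s., then $\P(\zeta^\eps\le T)\to0$, and \eqref{EqMain} holds without stopping at $\zeta^\eps_m$ and $\zeta_m$. In particular, $(N^{\dem,\eps},Z^{\eps,\natural})$ converges to $(\bar N^\dem,\bar X)$ stably and in total variation on every bounded interval.\\
{\rm(iii)} If $\bar\P(\zeta\le T)>0$, then the number of demographic events in $[0,T]$ is not tight along any sequence $\eps\to0$.
\end{theorem}

\begin{remark}
(i) Under the domination assumption of \cite{KE}, all the $N^{\dem,\eps}$ are bounded by a single non-explosive process. Then (iii) gives $\zeta=\infty$, so the theorem covers their setting.\\
(ii) Under Assumption \ref{HypChanging}, $F$ may depend on the whole environment. The conditional laws given the environment therefore converge in total variation, in probability.\\
(iii) Assumption \ref{HypChanging} (ii) is used only through the existence of $K$, and some convergence of $P^\eps$ is necessary. Take deterministic swap rates, $Z_0=x$, no deaths, and births in subgroups $1$ and $2$ at rates $\ind_{\{z=y\}}$ and $\ind_{\{z\ne y\}}$. The first birth occurs at time $t$ in subgroup $1$ with density $e^{-t}P^\eps_{0,t}(x,y)$. So \eqref{EqMain} forces $P^\eps_{0,\cdot}(x,y)$ to converge in $L^1_{\rm loc}$.
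\end{remark}

\begin{proof}[Proof of Theorem \ref{ThMain}]
\textbf{Step 1.} Let $R^\eps=(x_0,(j_k,y_k,x_k)_{1\le k\le\ell})$ record the steps of the recursion up to time $T\wedge\zeta^\eps_m$, and define $\bar R$ likewise for the limit. Both records are a.s.\ finite, so they take values in a countable set.

Fix a possible value $r$ of length $\ell$. Let $A_r$ be the event that $Z_0=x_0$, that the entries of $r$ obey rules a) and c), and that the record must end after step $\ell$. This event depends only on $Z_0$, $\mu$ and $Q^\dem$, and not on $\eps$. It is contained in $B_r=\{\tau_{j_0}<\dots<\tau_{j_\ell}\}\in\cE$. By construction,
\[
\ind_{\{R^\eps=r\}}=\ind_{A_r}\prod_{k=1}^\ell J^\eps_k,\qquad\bar\P(\bar R=r\mid\G)=\ind_{A_r}\prod_{k=1}^\ell K_k,
\]
where $J^\eps_k$ is the indicator of $\{Y^{\eps,j_{k-1},x_{k-1}}_{\tau_{j_k}}=y_k\}$ and $K_k=K_{\tau_{j_{k-1}},\tau_{j_k}}(x_{k-1},y_k)$.

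\textbf{Step 2.} Let $\xi^\eps$ be $\cE$-measurable and bounded by $1$. For $1\le k\le\ell$, apply Proposition \ref{PropKey} to the atoms $j_{k-1},j_k$, with
\[
\xi^\eps\ind_{B_r}\prod_{l<k}J^\eps_l\ \text{ in place of }\xi^\eps,\qquad H\ind_{A_r}\prod_{l>k}K_l\ \text{ in place of }H.
\]
The first variable is $\F_{\tau_{j_{k-1}}}$-measurable, and the second does not depend on $\eps$. Summing over $k$, the terms telescope, and
\[
\E[\xi^\eps H\ind_{\{R^\eps=r\}}]-\bar\E[\xi^\eps H\ind_{\{\bar R=r\}}]\to0.
\]
Put $p^\eps_r=\E[H\ind_{\{R^\eps=r\}}\mid\cE]$ and $p_r=\bar\E[H\ind_{\{\bar R=r\}}\mid\cE]$. Choosing for $\xi^\eps$ the sign of $p^\eps_r-p_r$, we get $\E|p^\eps_r-p_r|\to0$.

\textbf{Step 3.} We may assume $H\ge0$. Since $\sum_r\E[p^\eps_r]=\sum_r\E[p_r]=\E[H]$, dominated convergence gives
\[
\sum_r\E|p^\eps_r-p_r|=2\sum_r\E[(p_r-p^\eps_r)^+]\to0.
\]
When the record equals $r$, the stopped path jumps at the times $\tau_{j_k}$ with $x_k\ne y_k$, with types $\gamma_{j_k}$. Its image under $F$ is then an $\cE$-measurable variable $F_r$, the same for both systems. The difference in \eqref{EqMain} equals $\sum_r\E[F_r(p^\eps_r-p_r)]$, and (i) follows.

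\textbf{Step 4.} By (i), $\P(\zeta^\eps_m\le T)\to\bar\P(\zeta_m\le T)$ for every $m$. This limit is at least $\bar\P(\zeta\le T)$, which proves (iii). If $\zeta=\infty$ a.s., it tends to $0$ as $m\to\infty$. Stopping at the $m$-th jump has no effect when this jump comes after $T$, so (ii) follows from (i).
\end{proof}

With one equilibrium for each size, the limit is a birth-death process in random environment.

\begin{corollary}\label{CorErgodic}
Suppose that $L_t$ has a unique invariant law $\pi_t(n,\cdot)$ on each $\U_n$, $\P\otimes\d t$-a.e. Let $\bar Q$ be obtained by adding an independent uniform mark $u\in[0,1]$ to each atom of $Q^\dem$. Let $\Psi_t(n,\cdot)$ be a predictable map sending the uniform law to $\pi_t(n,\cdot)$.\\
{\rm(i)} The limit in Theorem \ref{ThMain} can be realized, up to $\zeta$, as the solution of
\begin{equation}\label{EqLimit}
\d\bar N^\gamma_t=\int_{\theta,u}\ind_{\{\theta\le\mu^\gamma(t,\Psi_t(\bar X_{t-},u))\}}\,\bar Q^\gamma(\d t,\d\theta,\d u),\qquad\gamma\in\J^\dem.
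\end{equation}
Its intensities are $\pi_t(\bar X_{t-},\mu^\gamma)$, where $\pi_t(n,\mu^\gamma)=\sum_z\pi_t(n,z)\mu^\gamma(t,z)$.\\
{\rm(ii)} If $\sum_j\pi_t(n,\mu^{(b,j)})\le k_t\,g(n)$, with $k$ predictable and locally integrable, and $g$ positive and non-decreasing with $\sum_n1/g(n)=\infty$, then $\zeta=\infty$ a.s.
\end{corollary}
\begin{proof}
(i) In b'), the law of $y_k$ is $\pi_{\tau_{j_k}}(x_{k-1}^\natural,\cdot)$, so $y_k$ can be drawn with the mark of atom $j_k$. Inactive atoms are rejected whatever their mark. This gives \eqref{EqLimit}. The measure $\bar Q$ is Poisson for the filtration which adds each mark to $(\G_t)$ at the time of its atom, and integrating in $(\theta,u)$ gives the intensities.

(ii) Let $B_t$ be the number of births. The increasing process $\sum_{l<B_t}1/g(Z_0^\natural+l)$ has a compensator at most $\int_0^tk_u\,\d u$, so it is finite by localization. Hence $B_t$ is finite, and there are at most $Z_0^\natural+B_t$ deaths.
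\end{proof}

Only the averaged birth rate is constrained in (ii). For example, with $\mu^{(1,2)}=z^1$ and $\mu^{(2,1)}=z^2$, the birth rate $n^2\ind_{\{z=ne_1\}}$ on $\U_n$ violates the domination assumption of \cite{KE}, but its average $n^22^{-n}$ is bounded.

\begin{remark}\label{RemCorrection}
Theorem 5.1 of \cite{KE} describes the limit law as that of the solution of
\begin{equation}\label{EqOld}
\d\mathcal N_t=Q^\dem\big(\d t,\,]0,\pi_t(X_{t-},\mu^\dem)]\big),\qquad X=Z_0^\natural+\mathcal N^{b,\natural}-\mathcal N^{d,\natural}.
\end{equation}
This agrees with \eqref{EqLimit} if $(Z_0,\mu)$ is independent of $Q^\dem$. Indeed, given the environment, both are then Markov jump processes with the same rates. In general the two laws differ, although the intensity functionals are equal.

Take $p=2$, $Z_0=e_1$, $\mu^{(1,2)}=z^1$, $\mu^{(2,1)}=z^2$, and $D=\{Q^{(b,1)}([0,1]\times\,]0,1])=0\}$. Let the only nonzero demographic rates be
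\[
\mu^{(b,1)}(t,z)=2\cdot\ind_{\{t\le1,\,z=e_1\}},\qquad\mu^{(1,d)}(t,z)=z^1\,\ind_D\,\ind_{\{t>1\}}.
\]
All the assumptions of \cite{KE} hold. In \eqref{EqOld} there is no birth on $D$ and no death outside $D$. In \eqref{EqLimit}, on $D$, an atom of $Q^{(b,1)}$ in $[0,1]\times\,]1,2]$ is accepted with probability $1/2$ as long as the size is one. The probability of both a birth and a death before time $2$ therefore converges to $e^{-1}(1-e^{-1/2})(1-e^{-1})$, whereas \eqref{EqOld} gives $0$.
\end{remark}

\subsection{Counterexamples}

Some assumption on swaps is unavoidable. The following examples are constructed in Appendix \ref{AppProofs}.

\begin{proposition}\label{PropCounter}
In each of the following two cases, there is a BDS system with linear rates, one initial individual and no births, for which $N^{\dem,\eps}$ does not converge in distribution.\\
{\rm(i)} $p=3$ and the rates are deterministic and $C^\infty$ in time. On each $\U_n$, $L_t$ has an invariant law which is continuous in $t$, and $\Pi(L_t)$ coincides a.e.\ with a function of finite $q$-variation for every $q>1$.\\
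{\rm(ii)} $p=2$, the individual rates are bounded, and both {\rm(V)} and {\rm(P)} hold on each $\U_n$, but the swap rates depend on $Q^s$.
\end{proposition}

Case (i) shows that Corollary \ref{CorAnalytic} fails for smooth rates, that (V) cannot be relaxed to finite $q$-variation, and that the lower bound in (P) is needed. Case (ii) shows that Assumption \ref{HypChanging} (i) cannot be omitted.

\subsection{A toy model}

We add a corridor to the model with two types of habitat in \cite{KE}. Keep their linear demographic rates, and let
\[
\mu^{(1,2)}(t,z)=c_t\,\alpha_t\,z^\natural z^1,\qquad\mu^{(2,1)}(t,z)=c_t\,z^2.
\]
Here $\alpha$ is continuous and positive, $c\ge0$ is locally integrable, and Assumption \ref{HypChanging} (i) holds. The corridor is closed when $c_t=0$. For instance, $c$ may be the positive part of a Brownian motion, so that the recurrent classes change infinitely often in bounded time.

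Let $\pi_t(n,\cdot)$ be the law on $\U_n$ under which $z^1$ is binomial with parameters $n$ and $1/(1+\alpha_tn)$. It is invariant, positive and continuous in $t$, so (P) holds whatever $c$ is. Let $\ell_t=\inf\{u:\int_u^tc_v\,\d v=0\}$ be the last time before $t$ at which the corridor was open. We have $P^\eps_{\ell_t,t}=I$, and if $\ell_t>0$ the partition $\cC_{\ell_t}$ is trivial. Hence \eqref{EqRule} gives, for $z\in\U_n$,
\[
K_{s,t}(z,\cdot)=\delta_z\quad\text{if }\ell_t\le s,\qquad K_{s,t}(z,\cdot)=\pi_{\ell_t}(n,\cdot)\quad\text{if }\ell_t>s.
\]
On intervals where the corridor is open, demographic rates are averaged against $\pi_t$. When it closes, the composition is drawn once from the current equilibrium, and the population evolves as a two-type birth-death process until it reopens. Aggregated mortality thus depends on the environment at the last closing time.

\subsection{Comments and perspectives}

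Theorem \ref{ThMain} settles the role of the domination assumption, since non-explosion of the limit is necessary and sufficient. For the uniqueness assumption, the answer is exact for invariant laws bounded below (Proposition \ref{PropConverse}), and sharp on the scale of $q$-variation in general. Conditions (V), (P) and (C) remain only sufficient for a given generator, and we do not have a structural description of all generators with an adiabatic limit. We also do not treat environments which react to the population itself, as in \cite{FK}. Proposition \ref{PropCounter} (ii) suggests that further regularity is needed there.

\appendix
\section{Proofs of Propositions \ref{PropConverse} and \ref{PropCounter}}\label{AppProofs}

All three constructions use time intervals accumulating at one point. The rates decrease so quickly from one interval to the next that, for a suitable $\eps$, the outcome is decided on a single interval.

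\begin{proof}[Proof of Proposition \ref{PropConverse}]
Suppose that $\pi$ has no essential left limit at $r$. By compactness, it has two distinct essential cluster values $\rho_0,\rho_1$ from the left. We can thus find sets $E_k$ of positive measure, lying in successive disjoint intervals increasing to $r$, on which $\pi_u$ is within $1/k$ of $\rho_{k\bmod2}$.

Choose $c_k\in\,]0,1]$ such that $m_k=c_k|E_k|$ satisfies $\sum_{j>k}m_j\le m_k/k^2$. Put $L_uf=c_k(\pi_u(f)-f)$ on $E_k$, and $L_u=0$ elsewhere. Then $\pi_uL_u=0$, and the chain is resampled from $\pi_u$ at the points of a Poisson process. For $\eps_k=m_k/k$, the mean number of points is $k$ in $E_k$, and at most $1/k$ afterwards. Hence the rows of $P^{\eps_k}_{a,r}$ are within $o(1)$ of $\rho_{k\bmod2}$, and do not converge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropCounter}]
In both cases $Z_0=e_1$ and the swap rates vanish for $t\ge1$. The only demographic rate is $\mu^{(1,d)}(t,z)=d_tz^1$, with $d$ deterministic, smooth, bounded, zero on $[0,1]$ and positive afterwards. The probability of a death before time $2$ is a fixed positive multiple of $\P(Z^\eps_1=e_1)$. It is thus enough to make the latter oscillate. Let $I_k=[1-2^{1-k},1-2^{-k}]$ for $k\ge1$.

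(i) Individuals move independently, with rates
\[
1\to2:\ \lambda_tr_t,\qquad2\to1:\ \lambda_t,\qquad3\to2:\ \lambda'_tr_t,\qquad2\to3:\ \lambda'_t.
\]
The law $\nu_t=(1,r_t,1)/(2+r_t)$ is invariant for one individual, and the corresponding multinomial law is invariant on $\U_n$.

\textbf{Step 1.} Let $\delta_k=2^{-k}$ and $n_k=k2^k$. Put $(\alpha_k,\beta_k)=(2\delta_k,\delta_k)$ for even $k$, and $(\alpha_k,\beta_k)=(\delta_k,2\delta_k)$ for odd $k$. Choose $2n_k$ successive disjoint closed intervals, called plateaus, in the interior of $I_k$. Let $r$ be smooth on $[0,1[$, equal to $\alpha_k$ on the odd plateaus of $I_k$ and to $\beta_k$ on the even ones. Take it constant before the first plateau, monotone between consecutive plateaus, and zero on $[1,\infty[$.

Then $r$ is continuous. Its variation on $I_k$ is $O(k)$, and it is $O(\delta_k)$ on $I_k$ and afterwards. In any subdivision, the increments starting in $I_k$ therefore contribute $O(k\delta_k^{q-1})$ to the sum of $q$-th powers. So $r$ has finite $q$-variation for all $q>1$.

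\textbf{Step 2.} On $I_k$, consider first
\[
\lambda=M\varphi+\psi/M,\qquad\lambda'=M\varphi'+\psi/M.
\]
Here $\varphi$ and $\varphi'$ are sums of smooth non-negative bumps, one in each odd plateau and one in each even plateau respectively. The function $\psi$ is smooth, positive inside $I_k$ and flat at its ends.

Take $\eps=1$ and let $M\to\infty$. The transition matrix over $I_k$ converges to $n_k$ repetitions of the following cycle: share the mass of $\{1,2\}$ in the ratio $1:\alpha_k$, then the mass of $\{3,2\}$ in the ratio $1:\beta_k$. One cycle transforms the mass $w$ of $\{1,2\}$ by
\[
w\mapsto\frac{\beta_k}{1+\beta_k}+\frac{w}{(1+\alpha_k)(1+\beta_k)},\qquad\text{with fixed point }\ \frac{\beta_k(1+\alpha_k)}{\alpha_k+\beta_k+\alpha_k\beta_k}.
\]
The fixed point tends to $1/3$ along even $k$ and to $2/3$ along odd $k$. The $n_k$ cycles contract by a factor at most $(1+\delta_k)^{-n_k}\to0$, and leave mass at most $\beta_k$ in state $2$. Fix $M=M_k$ so large that the transition matrix is within $1/k$ of its limit. From any initial state, the probability of being in state $1$ at the end of $I_k$ is then $1/3+o(1)$ for even $k$, and $2/3+o(1)$ for odd $k$.

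\textbf{Step 3.} Multiply these $\lambda,\lambda'$ by a constant $\eta_k>0$ on $I_k$, and set them to $0$ on $[1,\infty[$. Starting from $\eta_0=1$, choose $\eta_k\le\eta_{k-1}/2$ so small that two conditions hold on $I_k$. First, the four rates and their derivatives up to order $k$ are bounded by $2^{-k}$. Second, the integral of the sum of the rates is at most $2^{-k}\eta_{k-1}$.

The first condition makes the rates $C^\infty$ on $\mathbb R_+$. For $\eps=\eta_k$, the dynamics on $I_k$ is that of Step 2, and by the second condition a swap occurs after $I_k$ with probability at most $2^{-k}$. Thus $\P(Z^{\eta_k}_1=e_1)$ has the two cluster values $1/3$ and $2/3$.

Finally, for a.e.\ $t<1$ the swaps are irreducible, so the rows of $\Pi(L_t)$ on $\U_n$ are multinomial with parameters $(n,\nu_t)$. For $t\ge1$, $\Pi(L_t)=I$. Step 1 then gives the finite $q$-variation.

(ii) Let $\mu^{(1,2)}=\lambda_tz^1$ and $\mu^{(2,1)}=\lambda_tz^2$, with $\lambda>0$ on $[0,1[$ and $\lambda=0$ afterwards. The symmetric binomial law is always invariant, and $\Pi(L_t)$ is constant on $[0,1[$ and on $[1,\infty[$. So (V) and (P) hold.

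Let $M_k=4^k$, $\eta_0=1$ and $\eta_k=2^{-k}\eta_{k-1}/M_k$. Let $i_k=1$ for even $k$ and $i_k=2$ for odd $k$. Suppose that $\lambda$ is defined before $I_k$. Then so is the system $Z^{\eta_k}$, and we continue both on $I_k$ by the predictable rule
\[
\lambda_t=\eta_kM_k\quad\text{if }Z^{\eta_k}_{t-}\ne e_{i_k},\qquad\lambda_t=\eta_k/M_k\quad\text{otherwise.}
\]
On $I_k$, the process $Z^{\eta_k}$ jumps to $e_{i_k}$ at rate $M_k$ and leaves it at rate $1/M_k$. It is therefore in $e_{i_k}$ at the end of $I_k$ with probability tending to $1$. Since $\lambda\le2^{-j}\eta_{j-1}$ on $I_j$, it swaps after $I_k$ with probability at most $2^{-k}$. Hence $\P(Z^{\eta_k}_1=e_1)$ has the two cluster values $0$ and $1$.
\end{proof}

\end{document}
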